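\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{A 125 GeV Higgs from a Topcolor Jungle Gym}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a topcolor jungle gym can give a Higgs boson of the observed mass that is not a pseudo-Goldstone boson and has no adjustable quartic coupling. The light doublet is a flavor singlet in a $4\times M$ matrix of composite scalars. At one loop, including QCD, we prove that compositeness and vacuum stability select exactly one renormalization group trajectory for each $9\le M\le16$. With the heavy particles at 10~TeV, the $t$ mass then implies $111~{\rm GeV}\lesssim m_h\lesssim140$~GeV over this whole range, and $m_h\approx125$~GeV for $M=11$. We estimate the error from higher orders at about 10~GeV. If the Yukawa coupling at the topcolor scale is large but finite, we find $m_h\lesssim154$~GeV for $M=11$, however large the initial quartic couplings. This bound also holds for a flavor singlet Higgs in the three-generation model of Georgi and Grant, who found $m_h\lesssim330$~GeV for an unrestricted flavor direction.
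\end{abstract}

\section{Topcolor and the Observed Higgs}

The Higgs boson has a mass of 125~GeV, but we still do not know whether it is elementary. If it is made of quarks bound by a spontaneously broken topcolor interaction~\cite{topcolor}, its mass should be related to the $t$ mass. The trouble has always been that it comes out too heavy. Quark loops alone give $m_h=2m_t$. The renormalization group lowers this, but not below 200~GeV in the minimal model~\cite{bhl}, and the top seesaw~\cite{seesaw} typically does no better. Georgi and Grant~\cite{gg} noticed that in their ``jungle gym,'' which has many composite doublets, the quartic couplings are strongly focused in the infrared. From a scan of initial conditions they found $m_h\lesssim330$~GeV.

The best known remedy makes the Higgs a pseudo-Goldstone boson~\cite{cdg,fkmy,cg}. Cheng, Dobrescu and Gu~\cite{cdg} obtain in this way an upper bound near $m_t$ (185~GeV in their analytic estimate). Below the bound, $m_h$ depends on powers of free mass ratios, which are chosen to fit the data. Other four-fermion models also reach the observed mass by a choice of couplings~\cite{fits}. Hill~\cite{redux} finds a quartic coupling close to the observed one by a different route, abandoning pointlike bound states for an extended wave function.

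In this note we show that the pointlike theory can predict a light Higgs without Goldstone bosons. Georgi and Grant estimated the Higgs mass in the flavor direction in which the quartic coupling is largest. We use a symmetry to select the direction in which it is smallest. There the loops of the many composite scalars nearly cancel the quark loops, and the remainder is calculable.

Several of the ingredients are old. Infrared fixed ratios of couplings go back to~\cite{pr}. The tendency of matrix Yukawa theories to run toward vacuum instability was pointed out in~\cite{cgs}, and was studied with compositeness conditions in~\cite{bhj,kms}. Fixed points that cross the stability boundary as the number of flavors changes are known in related models~\cite{crossing}. Many composite doublets were used in~\cite{democracy} to lower the predicted $t$ mass, with a Higgs made of $t$ quarks alone. What is new here is the model, the solution of its compositeness condition, and the resulting Higgs mass.

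We use the one-loop equations of~\cite{gg}, with QCD added, and we match at tree level. As in that paper, we assume that the topcolor transition is smooth enough to produce light scalars. Our proofs are about these equations, not about the non-perturbative gauge theory.

We describe the model in section~\ref{model} and its low energy limit in section~\ref{pheno}. In section~\ref{scale} the $t$ mass fixes the topcolor scale. In section~\ref{higgs} we compute the Higgs mass and discuss its uncertainty. Appendix~\ref{finite} derives the bound for a finite Yukawa coupling.

\section{Goldstone Boson versus Flavor Singlet}\label{model}

The gauge group and the dynamical breaking of topcolor follow~\cite{gg,cgg}. The group is
\begin{equation}
SU(3)_C\times SU(3)_{TC}\times SU(n)\times SU(2)\times U(1).
\end{equation}
We give topcolor to two left-handed doublets instead of three. One, $\psi^1_L$, is $(t,b)_L$. The other, $\psi^2_L$, pairs with a field $Q_R$ to form a heavy doublet.\footnote{A vectorlike doublet with a different hypercharge and purpose appears in~\cite{cg}.} The fermions are
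\begin{equation}
\begin{array}{r@{\,:\;}l@{\qquad}r@{\,:\;}l}
\psi^{1,2}_L&(1,3,1,2)_{1/6}&Q_R&(3,1,1,2)_{1/6}\\
\cU_R&(1,3,1,1)_{2/3}&\chi_L&(3,1,1,1)_{2/3}\\
\cD_R&(1,3,1,1)_{-1/3}&\omega_L&(3,1,1,1)_{-1/3}\\
\xi_L&(1,3,n,1)_{y}&\xi_R&(3,1,n,1)_{y}
\end{array}
\end{equation}
together with the leptons and the first two generations of quarks, which are $SU(3)_C$ triplets. There are $M_U\ge2$ fields $\cU_R$ and $M_D\ge3$ fields $\cD_R$, with $M_U-1$ fields $\chi_L$ and $M_D-1$ fields $\omega_L$. Write $M=M_U+M_D$. The gauge anomalies cancel if
\begin{equation}
n=M-4,\qquad y=\frac{2M_U-M_D-2}{3n}.
\end{equation}
The $SU(n)$ interaction condenses $\bar\xi_L\xi_R$ and breaks the two $SU(3)$s to ordinary color at the topcolor scale $\Lambda$.

Let $N$ be twice the number of topcolored doublets. Our model has $N=4$, and the model of~\cite{gg} has $N=6$. We will treat them together. As in~\cite{gg} we take $n\ge3$. Topcolor has $M$ flavors, so asymptotic freedom limits us to
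\begin{equation}
N+3\le M\le16.\label{range}
\end{equation}

Below $\Lambda$ the composite scalars form an $N\times M$ matrix $H\sim\bar q_R\psi_L$, where $q_R=(\cU_R,\cD_R)$. Their dimensionless couplings are
\begin{equation}
{\cal L}=h\,(\bar\psi_LHq_R+{\rm h.c.})-\lambda_1\tr(H^\dagger H)^2-\lambda_2(\tr H^\dagger H)^2.
\end{equation}
The ratio $\tr(H^\dagger H)^2/(\tr H^\dagger H)^2$ ranges from $1/N$ to 1. The quartic potential is therefore stable when
\begin{equation}
\lambda_1+N\lambda_2\ge0,\qquad\lambda_1+\lambda_2\ge0.\label{stable}
\end{equation}

Every component of $H$ belongs to an electroweak doublet. No component gets a large vacuum expectation value, so the Goldstone mechanism of~\cite{cdg} does not operate. Instead, as in~\cite{gg}, flavor physics makes one doublet $\phi$ light and leaves the rest heavy. To each $\psi^j$ we assign a pair $(\cU^j,\cD^j)$, and we choose the direction
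\begin{equation}
H=\frac1{\sqrt N}\Bigl(\,{\bf 1}_{N/2}\otimes\Phi\;\Big|\;0\,\Bigr),\qquad
\Phi=(\phi,\ i\tau_2\phi^*).\label{direction}
\end{equation}
The zero fills the other $M-N$ columns.

One four-fermion operator is enough to select this direction. If ${\cal O}$ is the quark bilinear that interpolates $\phi$, an attractive interaction ${\cal O}^\dagger{\cal O}$ lowers the mass of $\phi$ alone. This interaction preserves a flavor $SU(N/2)_F$ acting on $j$ and a custodial $SU(2)_R$ acting on the pairs $(\cU^j,\cD^j)$. The only flavor singlets in $H$ are (\ref{direction}) and $i$ times (\ref{direction}). Corrections that respect these symmetries can thus change the direction only by an overall phase.

Because $\Phi^\dagger\Phi=(\phi^\dagger\phi)\,{\bf 1}_2$, we have $HH^\dagger=(\phi^\dagger\phi/N)\,{\bf 1}_N$, and $\phi$ is canonically normalized. The gradient of the quartic potential is then proportional to $H$ itself, so no term is linear in the heavy scalars, and we can simply set them to zero. This leaves a potential $\lambda(\phi^\dagger\phi)^2$ and $N$ equal Yukawa couplings. One of them will be the $t$ coupling, so
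\begin{equation}
y_t=\frac h{\sqrt N},\qquad\lambda=\frac{\lambda_1+N\lambda_2}N.\label{match}
\end{equation}
It is useful to define
\begin{equation}
u=\frac{\lambda_1}{h^2},\qquad w=\frac{\lambda_1+N\lambda_2}{h^2}=\frac{\lambda}{y_t^2}.
\end{equation}
At the matching scale the running masses obey $m_h^2=4w\,m_t^2$. Quark loops alone give $u=w=1$, so the choice of direction does not help by itself. But $w$ also measures the distance to the first boundary in (\ref{stable}), and scalar loops drive it toward that boundary.

\section{Phenomenology}\label{pheno}

We take the heavy scalars and the heavy quarks to have a common mass $m=10$~TeV, the scalar mass used in~\cite{gg}. We will relax this in section~\ref{errors}.

\subsection{Quark Masses and Mixing}

Four-fermion operators containing the $\xi$ condensate give Dirac masses that join $Q_R$ to $\psi_L$, $\chi_L$ to $\cU_R$, and $\omega_L$ to $\cD_R$. These masses can preserve the $U(1)$ subgroup of $SU(2)_F$. The fields with $j=1$ have charge $+1/2$, those with $j=2$ have charge $-1/2$, and the other $q_R$ are neutral. We give $Q_R$, one $\chi_L$ and one $\omega_L$ charge $-1/2$, and one $\omega_L$ charge $+1/2$. The remaining $\chi_L$ and $\omega_L$ are neutral.

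Then $\psi^1_L$, $\cU^1_R$ and one neutral $\cD_R$ have no partners. They are $(t,b)_L$, $t_R$ and $b_R$. The $t$ cannot mix with any heavy quark, so there is no seesaw and $y_t$ is given by (\ref{match}). A small $U(1)$-breaking mixing of $b_R$ with $\cD^1_R$ gives the $b$ mass. The lighter fermions get mass from operators that couple them to ${\cal O}$. We do not offer a theory of these small couplings.

The heavy particles decouple. The $b_L$ mixes with a singlet, with
\begin{equation}
\sin^2\phi_b\approx\frac{y_t^2v^2}{2m^2}\approx2\times10^{-4},
\end{equation}
where $v=246$~GeV. This is well below the bound $2.5\times10^{-3}$ used in~\cite{gg}. The heavy quark contribution to $\rho$ is suppressed by a loop factor as well as by $v^2/m^2$.

In the three-generation model, five singlets are needed to keep the other five quarks light. The smallest realistic case of (\ref{direction}) is therefore $(N,M)=(6,11)$.

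\subsection{The Standard Model Below Threshold}\label{sm}

Below $m$ we have the standard model. Let $t=\ln\mu$, and let $g$, $g_2$ and $g'$ be the $SU(3)$, $SU(2)$ and $U(1)$ couplings. Then
\begin{align}
16\pi^2\frac{dy_t^2}{dt}&=y_t^2\Bigl(9y_t^2-16g^2-\tfrac92g_2^2-\tfrac{17}6g'^2\Bigr),\\
16\pi^2\frac{d\lambda}{dt}&=24\lambda^2+\lambda(12y_t^2-9g_2^2-3g'^2)-6y_t^4
+\tfrac98g_2^4+\tfrac34g_2^2g'^2+\tfrac38g'^4.
\end{align}
We start from the $\overline{\rm MS}$ couplings of~\cite{buttazzo}, for pole masses $M_t=172.4$~GeV and $m_h=125.2$~GeV and for $\alpha_s(M_Z)=0.118$. One-loop running gives
\begin{equation}
\begin{array}{c|cccccc}
\mu&g^2&g_2^2&g'^2&y_t^2&\lambda_{\rm ref}&\gamma\\\hline
M_t&1.358&0.420&0.128&0.868&0.126&12.3\\
1.31~{\rm TeV}&1.091&0.406&0.131&0.720&0.092&9.0\\
10~{\rm TeV}&0.912&0.393&0.134&0.616&0.067&6.7
\end{array}\label{smtable}
\end{equation}
where $\gamma=48\lambda_{\rm ref}+12y_t^2-9g_2^2-3g'^2$. The observed Higgs mass serves here only to define a reference solution.

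For any other solution, $\Delta=\lambda-\lambda_{\rm ref}$ satisfies $16\pi^2\,d\Delta/dt=\gamma\Delta+24\Delta^2$, which is linear in $1/\Delta$. Thus
\begin{equation}
\Delta(M_t)=\frac{\eta(M_t)\,\Delta(m)}{1+\zeta\Delta(m)},\qquad
\eta(\mu)=\exp\Bigl(-\!\int_\mu^m\!\frac{\gamma\,dt}{16\pi^2}\Bigr),\qquad
\zeta=24\int_{M_t}^m\frac{\eta\,dt}{16\pi^2}.
\end{equation}
Simpson's rule gives $\eta(M_t)=0.79$ and $\zeta=0.56$. Holding the small weak scale threshold correction fixed, we get
\begin{equation}
m_h^2=(125.2~{\rm GeV})^2+2v^2\,\frac{0.79\,\Delta}{1+0.56\,\Delta},\qquad
\Delta=0.616\,w(m)-0.067.\label{mh}
\end{equation}
The observed mass requires $w(m)\approx0.11$.

\section{The Topcolor Scale}\label{scale}

Between $m$ and $\Lambda$ the Yukawa and QCD couplings satisfy
\begin{equation}
16\pi^2\frac{dh^2}{dt}=(Bh^2-16g^2)\,h^2,\qquad
16\pi^2\frac{dg^2}{dt}=-2b_0g^4,\label{hg}
\end{equation}
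with $B=6+N+M$ and $b_0=11-2n_f/3$. The number of quark flavors is $n_f=M+6$ in our model and $n_f=M$ in the three-generation model. We introduce
\begin{equation}
a=\frac{16g^2}{h^2},\qquad d\sigma=-\frac{h^2\,dt}{16\pi^2}.
\end{equation}
The variable $\sigma$ increases toward the infrared, and a dot will denote $d/d\sigma$. Then (\ref{hg}) gives
\begin{equation}
\dot a=a(B-ca),\qquad c=1-\frac{b_0}8,\qquad\frac a{B-ca}\propto e^{B\sigma}.\label{logistic}
\end{equation}

The compositeness condition~\cite{bhl} is $h(\Lambda)=\infty$. It says that $a\to0$, and hence $\sigma\to-\infty$, as $\mu\to\Lambda$. The other end of the flow is fixed by the $t$ mass. From (\ref{match}) and (\ref{smtable}),
\begin{equation}
a(m)=\frac{16g^2}{Ny_t^2}=\begin{cases}5.92&N=4,\\3.95&N=6.\end{cases}\label{am}
\end{equation}
Since $d\ln g^2/d\sigma=b_0a/8$, we can integrate to get
\begin{equation}
\ln\frac\Lambda m=\frac{8\pi^2}{b_0\,g^2(m)}
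\left[\Bigl(1-\frac{c\,a(m)}B\Bigr)^{-b_0/(8c)}-1\right].\label{ps}
\end{equation}
This is the Pagels-Stokar relation of the model. It puts $\Lambda$ at a few hundred TeV (see table~\ref{results}).

\section{The Higgs Mass}\label{higgs}

For three colors, the quartic couplings satisfy~\cite{gg}
\begin{align}
16\pi^2\frac{d\lambda_1}{dt}&=4(N+M)\lambda_1^2+24\lambda_1\lambda_2+12h^2\lambda_1-6h^4,\\
16\pi^2\frac{d\lambda_2}{dt}&=4(NM+4)\lambda_2^2+8(N+M)\lambda_1\lambda_2+12\lambda_1^2+12h^2\lambda_2.
\end{align}
QCD does not appear here at one loop, because the scalars are colorless. In our variables these equations become
\begin{align}
\dot u&=F\equiv6+(\beta-a)u-Au^2-Euw,\label{F}\\
\dot w&=G\equiv6+(\beta-a)w-Cw^2-D(uw+u^2),\label{G}
\end{align}
with the coefficients
\begin{equation}
\begin{array}{c|ccccc}
&\beta&A&C&D&E\\\hline
\text{general}&N+M-6&4(N+M)-24/N&4M+16/N&8(N-1/N)&24/N\\
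N=4&M-2&4M+10&4M+4&30&6\\
N=6&M&4M+20&4M+8/3&140/3&4
\end{array}
\end{equation}
The stable region (\ref{stable}) is $w\ge0$, $w+(N-1)u\ge0$.

We can already see why $w$ will be small. At $w=0$,
\begin{equation}
G=\frac1{2N}\Bigl[12N-(N^2-1)(4u)^2\Bigr].
\end{equation}
The first term counts the $12N$ quark states to which $\phi$ gives the mass $m_t$. The second counts the $N^2-1$ real scalars, the traceless hermitian fluctuations of $H$, whose squared masses it shifts by $4u\,m_t^2$. For $N=4$ the two cancel at $u=1/\sqrt5\approx0.447$. This is close to the value toward which (\ref{F}) drives $u$.

\subsection{Compositeness Fixes the Quartic Couplings}

Call a solution \emph{composite} if it is finite and stable for $m\le\mu<\Lambda$ and has $h(\Lambda)=\infty$. We impose no boundary condition on $\lambda_1$ or $\lambda_2$. We will show the following for the range (\ref{range}).

\begin{quote}
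\emph{For $N=4$ and $9\le M\le16$ there is exactly one composite solution with the observed $t$ mass. For $N=4$ with $M=7$ or $8$, and for $N=6$, there is none.}
\end{quote}

The idea is that a composite solution must remain stable for an infinite range of $\sigma$, and can do so only by starting from a fixed point. We show this first. Existence and uniqueness follow in section~\ref{down}.

We begin by bounding the solution. Since $uw+u^2\ge-w^2/4$ and $aw\ge0$,
\begin{equation}
\dot w\le6+\beta w-(C-D/4)w^2.
\end{equation}
At $w=2/3$ the right side is $(56-10M)/9$ for $N=4$ and $(90-10M)/9$ for $N=6$. Neither is positive. If $w$ ever exceeded $2/3$, it would diverge at a finite earlier $\sigma$. Thus $w\le2/3$.

Now suppose that $u\le0$ somewhere. Stability gives $(N-1)|u|\le w\le2/3$. In both models $A-(N-1)E=4\beta$, so
\begin{equation}
\dot u\ge6-\beta\,(|u|+4u^2)>0.1.
\end{equation}
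Followed backward, $u$ would decrease at least at this rate until it left the stable region. Hence $u>0$ everywhere. Then $\dot u\le6+\beta u-Au^2$, which bounds $u$ above by the same argument that bounded $w$.

For $u,w\ge0$, $F$ is non-increasing in $w$ and $G$ is non-increasing in $u$. This allows a standard squeezing argument for competitive systems~\cite{smith}. At $a=0$, the positive root of $F$ is
\begin{equation}
\hat u(w)=\frac{\beta-Ew+\sqrt{(\beta-Ew)^2+24A}}{2A},\qquad
-\frac EA<\hat u'<0,\qquad\hat u''>0.
\end{equation}
Define $\hat G(w)=G(\hat u(w),w)$, also at $a=0$.

Let $u_\pm$ and $w_\pm$ be the upper and lower limits of $u$ and $w$ as $\sigma\to-\infty$. A bounded smooth function approaches each of its upper and lower limits along some sequence on which its derivative tends to zero. Applying this to $u$, and using $a\to0$, we find that each of $u_\pm$ equals $\hat u(w)$ for some $w$ in $[w_-,w_+]$. Therefore
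\begin{equation}
\hat u(w_+)\le u_-\le u_+\le\hat u(w_-).
\end{equation}
Applying it to $w$, we find that each of $G(u,w_\pm)$ vanishes for some $u$ in $[u_-,u_+]$. Therefore
\begin{equation}
\hat G(w_-)\le0\le\hat G(w_+).\label{squeeze}
\end{equation}

It remains to understand $\hat G$ for $w\ge0$. The properties of $\hat u$ give
\begin{equation}
\hat G(0)=6-D\hat u(0)^2,\quad
\hat G'(0)<\beta-D\hat u(0)\Bigl(1-\frac{2E}A\Bigr),\quad
\hat G''<-2\Bigl(C-\frac{DE}A\Bigr)<0.\label{concave}
\end{equation}

For $N=6$, $F(3/8,0)=3(17-M)/16$ is positive, so $\hat u(0)>3/8$. Then (\ref{concave}) gives $\hat G<-0.56+w-35w^2$, which is always negative. This contradicts (\ref{squeeze}).

For $N=4$, $\hat G(0)$ has the opposite sign to
\begin{equation}
F(1/\sqrt5,0)=4-\frac2{\sqrt5}-\Bigl(\frac45-\frac1{\sqrt5}\Bigr)M,
\end{equation}
which changes sign at $M\approx8.8$. For $M=7$ and $8$ we have $\hat u(0)>1/\sqrt5$, so $\hat G(0)<0$ and $\hat G'(0)<-3$. Again $\hat G$ is negative everywhere, and there is no composite solution.

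For $N=4$ and $M\ge9$, $\hat G$ is concave and $\hat G(0)>0$. It has a single positive zero $w_0$, and is positive below it and negative above it. Now (\ref{squeeze}) says $w_+\le w_0\le w_-$. So every composite solution tends to the fixed point $(u_0,w_0)$, with $u_0=\hat u(w_0)$, as $\mu\to\Lambda$.

\subsection{Running Down to the Threshold}\label{down}

From here on $N=4$ and $9\le M\le16$. QCD moves the solution away from the fixed point. Let $J_0$ be the Jacobian of $(F,G)$ at the fixed point, and write
\begin{equation}
u=u_0+u_1a+\delta u,\qquad w=w_0+w_1a+\delta w,\qquad
(B-J_0)\begin{pmatrix}u_1\\w_1\end{pmatrix}=-\begin{pmatrix}u_0\\w_0\end{pmatrix}.
\end{equation}
This choice removes the terms linear in $a$. Because $F$ and $G$ are quadratic, the remainder satisfies exactly
\begin{equation}
\frac d{d\sigma}\begin{pmatrix}\delta u\\\delta w\end{pmatrix}
=J\begin{pmatrix}\delta u\\\delta w\end{pmatrix}+a^2\begin{pmatrix}R_u\\R_w\end{pmatrix}.
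\end{equation}
Here $J$ is the Jacobian halfway between the solution and its linear approximation, $c=(2M+3)/24$, and
\begin{align}
R_u&=(c-1)u_1-Au_1^2-6u_1w_1,\\
R_w&=(c-1)w_1-Cw_1^2-30u_1(u_1+w_1).
\end{align}
The coefficients are listed in table~\ref{results}. In every case $|R_u|$ and $|R_w|$ are below $0.005$.

\begin{table}[htb]
\[
\begin{array}{c|cc|rr|rr|ccc}
M&u_0&w_0&10^3u_1&10^3w_1&10^3R_u&10^3R_w&w(m)&m_h\ ({\rm GeV})&\Lambda/m\\\hline
9&0.4443&0.0116&-8.83&8.63&-2.0&-4.1&0.063&114&56\\
10&0.4314&0.0562&-8.03&5.53&-2.6&-2.2&0.089&120&44\\
11&0.4209&0.0875&-7.42&3.61&-3.1&-1.3&0.109&125&36\\
12&0.4120&0.1114&-6.91&2.29&-3.5&-0.9&0.125&129&30\\
13&0.4042&0.1303&-6.48&1.35&-3.9&-0.8&0.138&132&25\\
14&0.3974&0.1458&-6.11&0.64&-4.2&-0.8&0.150&134&22\\
15&0.3912&0.1585&-5.78&0.11&-4.5&-0.9&0.159&136&19\\
16&0.3857&0.1693&-5.49&-0.31&-4.8&-1.1&0.167&138&17
\end{array}
\]
\caption{The composite solutions for $N=4$ and $m=10$~TeV. The column $w(m)$ is $w_0+5.92\,w_1$. The last two columns follow from (\ref{mh}) and (\ref{ps}).}\label{results}
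\end{table}

Consider the tube
\begin{equation}
|\delta u|\le10^{-4}a^2,\qquad|\delta w|\le2.5\times10^{-4}a^2,\qquad0<a\le6.\label{tube}
\end{equation}
It lies in the stable region, because $u$ and $w$ are positive in it. We claim that no solution can leave it through its sides.

The entries of the Jacobian are
\begin{equation}
\begin{aligned}
F_u&=\beta-a-2Au-6w,&\qquad F_w&=-6u,\\
G_u&=-30(w+2u),&G_w&=\beta-a-2Cw-30u.
\end{aligned}
\end{equation}
In the tube, table~\ref{results} gives $F_u\le-33.9-0.18a+0.017a^2$ and $G_w\le-7.2-0.79a+0.037a^2$. It also gives $u<0.45$ and $w+2u<1$. Thus
\begin{equation}
F_u<-33,\quad G_w<-7,\quad|F_w|<2.7,\quad|G_u|<30,\quad B-ca\ge13.75.\label{jac}
\end{equation}
On a side where $|\delta u|$ is maximal,
\begin{equation}
\frac{d|\delta u|}{d\sigma}<(-33+6.75+50)\times10^{-4}a^2<27.5\times10^{-4}a^2
\le\frac d{d\sigma}\bigl(10^{-4}a^2\bigr).
\end{equation}
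On a side where $|\delta w|$ is maximal,
\begin{equation}
\frac{d|\delta w|}{d\sigma}<(-17.5+30+50)\times10^{-4}a^2<68.75\times10^{-4}a^2
\le\frac d{d\sigma}\bigl(2.5\times10^{-4}a^2\bigr).
\end{equation}
The tube grows faster than the remainder, which proves the claim.

Now start a solution at the center of the tube at $a=\epsilon$, and let $\epsilon\to0$. The values at $a=6$ have a convergent subsequence. The solution through the limit point lies in the tube for all $0<a\le6$. So a composite solution exists.

It is also unique. Two composite solutions both tend to $(u_0,w_0)$. For sufficiently negative $\sigma$, their difference $(d_u,d_w)$ therefore obeys a linear equation whose matrix satisfies (\ref{jac}). Since $-33+5\times2.7$ and $-7+30/5$ are negative, the norm $\max(|d_u|,|d_w|/5)$ cannot increase there. It tends to zero as $\sigma\to-\infty$, so it vanishes identically.

At $a=5.92$, (\ref{tube}) shows that the exact one-loop value of $w(m)$ is within $0.009$ of the entry in table~\ref{results}. This is about 2~GeV in $m_h$. For all the values of $M$ allowed by compositeness and asymptotic freedom, we therefore have
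\begin{equation}
111~{\rm GeV}\lesssim m_h\lesssim140~{\rm GeV},\label{window}
\end{equation}
and in particular
\begin{equation}
m_h\approx125~{\rm GeV}\quad\text{for }M=11.
\end{equation}

\subsection{A Finite Yukawa Coupling}

Georgi and Grant argue that $h(\Lambda)$ is really finite, with a dimensional analysis estimate of $4\pi/\sqrt3\approx7$. The quartic couplings then remember something about their initial values. Nevertheless, the Higgs stays light.

Suppose that $h(\Lambda)\ge8g(\Lambda)$, which is about 7.7 in our model, and that $\lambda_1(\Lambda)\ge0$, the sign produced by quark loops. Otherwise let $\lambda_1(\Lambda)$ and $\lambda_2(\Lambda)$ be arbitrary. In appendix~\ref{finite} we show that every such solution that is stable down to $m$ has $w(m)<1/4$, for both $(N,M)=(4,11)$ and $(6,11)$. With $w(m)\ge0$ and (\ref{mh}), this gives
\begin{equation}
95~{\rm GeV}\lesssim m_h\lesssim154~{\rm GeV}.\label{robust}
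\end{equation}
We do not claim that the endpoints are attained.

\subsection{Uncertainties}\label{errors}

The statements in this subsection are estimates, not bounds.

The largest uncertainty comes from higher loops. For $M=11$, the expansion parameter $Bh^2/16\pi^2$ is $0.33$ at $m$ and grows toward $\Lambda$, where perturbation theory fails. At $m$, $G_w\approx-19$. A 10\% correction to the constant term in $G$ would thus shift $w$ by about $0.03$, and $m_h$ by about 8~GeV. We take 10~GeV as a rough error, so the close agreement for $M=11$ does not single out that value. For $N=M$, two-loop terms were found to favor stability~\cite{bhj}. They might change the critical value of $M$, and our exclusion of $N=6$ is only a one-loop statement.

The electroweak couplings, which we omitted above $m$, matter less. Averaged over the two quark charges, they replace $16g^2$ in $F$ and $G$ by $16g^2-\frac92g_2^2-\frac76g'^2$, a change of 13\%. Their quartic terms add about $-0.15$ to $G$ at $m$. Each effect is worth a GeV or two. So is changing $m$ by a factor of two.

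The ratio of the two thresholds enters logarithmically. Let the heavy quarks have mass $m$ and the heavy scalars mass $m_s>m$. In between there is one doublet with four equal Yukawa couplings, and $w=\lambda/y_t^2$ obeys
\begin{equation}
16\pi^2\frac{dw}{dt}=24y_t^2\,(w^2+w-1)+16g^2w.
\end{equation}
This raises $m_h$ by about $17\ln(m_s/m)$~GeV. For example, $M=9$ gives the observed mass when $m_s/m\approx1.8$. A large splitting is disfavored. The operators that give the heavy quarks their masses must therefore be stronger than in the single-scale estimate of~\cite{gg}.

Finally, the heavy quark masses break $SU(2)_F\times SU(2)_R$. They raise the masses of the scalars made of heavy quarks~\cite{gg}, and so tilt $\phi$ toward the $t$ channel by an amount of order $m^2/m_s^2$. Table~\ref{results} assumes that the net tilt vanishes, which for $m_s\approx m$ requires compensation from the flavor physics. The result is not very sensitive to this. If a fraction $p$ of $\tr H^\dagger H$ is in the $t$ channel and the rest is shared equally, then $y_t^2=ph^2$ and
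\begin{equation}
\frac\lambda{y_t^2}=\frac1p\left[\frac w4+\frac{4u}3\Bigl(p-\frac14\Bigr)^2\right].
\end{equation}
At the $M=11$ values $u=0.377$ and $w=0.109$, this stays between $0.092$ and $0.118$ as $p$ goes from $1/4$ to $1/2$. The corresponding change in $m_h$ is less than 5~GeV.

\section{Conclusions}

A composite Higgs made of quarks need not be heavy, even when the bound states are pointlike and there is no Goldstone symmetry. In a jungle gym with two topcolored doublets and a flavor singlet Higgs, compositeness and stability determine both quartic couplings at one loop. With degenerate thresholds, the only remaining choice of any importance is the integer $M$, and every allowed value gives a mass in the window (\ref{window}). Even the weaker bound (\ref{robust}) lies below the upper limits found for the original jungle gym and for the pseudo-Goldstone top seesaw.

We have not solved the hierarchy problem. The two tunings of~\cite{gg} are still needed, now at the levels $m^2/\Lambda^2\sim10^{-3}$ and $m_h^2/m^2\sim10^{-4}$. We have also assumed that topcolor can reach its critical coupling with nine or more flavors. If the scheme is right, the Higgs mass tells us something about the heavy spectrum. There should be about twenty scalar doublets close in mass to a set of vectorlike quarks, and the Higgs should have three Yukawa couplings to those quarks as large as its coupling to the $t$.

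\appendix

\section{The bound for a finite Yukawa coupling}\label{finite}

We treat two cases,
\begin{equation}
\begin{array}{c|ccccccc}
(N,M)&\beta&A&C&D&E&B&c\\\hline
(4,11)&9&54&48&30&6&21&25/24\\
(6,11)&11&64&140/3&140/3&4&23&13/24
\end{array}
\end{equation}
The hypothesis on $h$ is $a(\Lambda)\le1/4$. We put $\sigma=0$ where $a=1/4$. By (\ref{logistic}) and (\ref{am}), the threshold is at $\sigma>0.166$ in the first case and at $\sigma>0.123$ in the second. Since $\dot u=6$ at $u=0$, we have $u\ge0$ throughout. Stability gives $w\ge0$.

Suppose that $u\ge u_i\ge0$ and $a\ge a_i$ on an interval. Then
\begin{equation}
\dot w\le P+Qw-Cw^2,\qquad P=6-Du_i^2,\qquad Q=\beta-a_i-Du_i.
\end{equation}
Put $\Gamma=\sqrt{Q^2+4CP}$ and $W=(Q+\Gamma)/(2C)$. If $w\le W+x$ at the start of the interval, with $x>0$, then after a further time $\tau$,
\begin{equation}
w\le W+\frac{x\,e^{-\Gamma\tau}}{1+Cx\,(1-e^{-\Gamma\tau})/\Gamma}.\label{riccati}
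\end{equation}
The right side decreases with $\tau$ and has a finite limit as $x\to\infty$.

First apply this with $u_i=a_i=0$ and $x=\infty$. In both cases $W<1/2$ and $\Gamma>30$. Let $T=\tanh15\sigma$. Since $\Gamma/(e^{\Gamma\sigma}-1)$ decreases with $\Gamma$,
\begin{equation}
w\le W+\frac{30/C}{e^{30\sigma}-1}=W+\frac{15}C\,\frac{1-T}T.
\end{equation}
It follows that $Tw<1/2$.

This gives a lower bound on $u$. On the curve $u=T/3$,
\begin{equation}
F-\frac d{d\sigma}\frac T3=1-\frac E3\,Tw+\frac{\beta-a}3\,T-\Bigl(\frac A9-5\Bigr)T^2.
\end{equation}
In the first case $a\le6$, and this exceeds $T-T^2$. In the second $a\le4$, and it exceeds $\frac73T-\frac{19}9T^2$. Both are non-negative, so $u$ cannot fall below the curve:
\begin{equation}
u\ge\tfrac13\tanh15\sigma.\label{ulow}
\end{equation}

Now apply (\ref{riccati}) on successive intervals, taking $u_i$ from (\ref{ulow}) and $a_i$ from (\ref{logistic}). We round $u_i$ and $a_i$ down and the bound on $w$ up. The upper bounds at the ends of the intervals are
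\begin{equation}
\begin{array}{c|cc|cc}
\text{interval in }\sigma&u_i&a_i&w\text{ for }(4,11)&w\text{ for }(6,11)\\\hline
0\text{ to }0.04&0&0&0.698&0.740\\
0.04\text{ to }0.06&0.179&0.5&0.505&0.511\\
0.06\text{ to }0.08&0.238&0.8&0.407&0.388\\
0.08\text{ to }0.10&0.277&1.2&0.345&0.306\\
0.10\text{ to }0.123&0.301&1.8&0.296&0.239\\
0.123\text{ to }0.166&0.317&2.8&0.243&
\end{array}
\end{equation}
In each case the last bound continues to decrease up to the threshold. Hence $w(m)<1/4$.

\end{document}
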